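\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bs}{{\mathbf s}}
\newcommand{\eps}{\epsilon}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\length}{\operatorname{length}}

\title{Sharp rectification of virtual conformal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the quasi-conformal approximations of a virtual conformal structure outside a regular Cantor set all converge if and only if the quotient Riemann surface is in the class $O_{AD}$. In general their limits are all the conformal embeddings of that surface. For almost every quadratic Cantor Julia set, every change of potential has a unique rectification, and convergence is decided by an explicit series governed by the core entropy.
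\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The charts of a quotient of a Riemann surface normally come from a fundamental domain. P\'erez-Marco \cite{PM} showed that potential theory can take its place. Let $K\subset\CC$ be a \emph{regular} Cantor set: it has positive capacity and all its points are regular for the Dirichlet problem. Let $G$ be the Green function of $\Omega=\overline\CC-K$ with pole at $\infty$. The external angle $x\in\TT=\RR/\mathbb Z$ and the \emph{height} $y=G/2\pi$ are coordinates on a dense open subset of $\Omega$. We change the conformal structure by changing these coordinates,
$$L(x,y)=(d(x),k(y)).$$
If $d$ and $k$ are bi-Lipschitz, the structure $\xi=(d,k)$ is quasi-conformal, and the Morrey--Ahlfors--Bers theorem rectifies it by a homeomorphism $h_\xi$ of the sphere. If they are only continuous and monotone, $\xi$ is a \emph{virtual conformal structure}. It may collapse an open set of full measure.

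The most general theorem of \cite[\S3.4]{PM} has two hypotheses. The critical equipotentials cut $\Omega$ into a tree of annuli. The sum of the moduli along every branch must diverge for the standard structure ($K$ is \emph{totally thin}) and also for $\xi$ ($\xi$ is \emph{admissible}). The conclusion is that $\xi$ has a unique rectification, to which the rectifications of approximating structures converge.

\medskip
\textbf{Necessary and sufficient conditions.}
\medskip

We replace both hypotheses by a condition that is also necessary. Every $\xi$ defines a planar Riemann surface $S^\xi$ and a collapsing map $q:\Omega\to S^\xi$ (sections \ref{virtual} and \ref{compact}). Near $\infty$ the surface has the coordinate $w=e^{2\pi(y+ix)}$. By an \emph{embedding} we always mean a univalent map $g:S^\xi\to\overline\CC$ with $g(w)=w+O(1/w)$. A \emph{rectification} of $\xi$ is a continuous map of the sphere equal on $\Omega$ to $g\circ q$ for some embedding $g$. The maps $h_\xi$ are normalized in this way.

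We say that $\xi$ is \emph{stable} if $(h_{\xi_n})$ converges uniformly on the sphere for every sequence of quasi-conformal structures $\xi_n=(d_n,k_n)\to\xi$.

\begin{theorem}\label{A}
Let $K$ be a regular Cantor set and $\xi$ any virtual conformal structure.

(a) The locally uniform limits in $\Omega$ of sequences $(h_{\xi_n})$, with $\xi_n\to\xi$ quasi-conformal, are exactly the maps $g\circ q$, where $g$ is an arbitrary embedding of $S^\xi$.

(b) The structure $\xi$ is stable if and only if $S^\xi\in O_{AD}$. In that case it has a unique rectification $h$. Moreover $h_n\to h$ uniformly whenever $\xi_n\to\xi$, the maps $d_n,k_n$ are homeomorphisms, and $h_n$ is a rectification of $\xi_n$.
\end{theorem}

The next two theorems make the condition explicit. Let $\Sigma\subset\TT\times\RR_+$ be the \emph{skeleton}, the union of the vertical slits below the critical points of $G$, and let $\Capa$ denote logarithmic capacity.

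\begin{theorem}\label{B}
If $\xi$ is stable, there is $\kappa>0$ such that
\begin{equation}\label{W}
\Capa\big(L(\Sigma)\cap D\big)\ge\kappa r
\end{equation}
for every disk $D$ of radius $r<1/4$ centered on $\TT\times\{0\}$. If $K\subset\RR$ and $d(-x)=-d(x)$, this condition is also sufficient.
\end{theorem}

The motivating example in \cite{PM} is the Julia set of $z^2+c$, with $c$ outside the Mandelbrot set. Let $\theta$ be the external angle of $c$. For almost every $\theta$, the parameter ray of angle $\theta$ lands at a polynomial $P$ whose Julia set is a dendrite. Let $\alpha$ be its dividing fixed point, and $N_n$ the number of points of the arc $[\alpha,-\alpha]$ that reach $0$ in fewer than $n$ iterations. The growth rate $H(\theta)=\lim\frac1n\log N_n$ is Thurston's \emph{core entropy}, in the form given by Dudko and Schleicher \cite{DS}.

\begin{theorem}\label{C}
For almost every $\theta$, and more precisely for every $\theta$ typical in the sense of Definition \ref{typ}, the following holds. Let $K$ be the Julia set of $z^2+c$, with $c$ on the parameter ray of angle $\theta$. For every $k$, the structure $(\id,k)$ has a unique rectification. It is stable if and only if
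\begin{equation}\label{series}
\sum_{n\ \mathrm{large}}\frac{N_n}{\log\big(1/k(2^{-n})\big)}=+\infty .
\end{equation}
\end{theorem}

\begin{corollary}\label{D}
In this situation, if $k(y)=\exp(-y^{-b})$ near $0$, with $b>0$, then $(\id,k)$ is stable if and only if $b\le H(\theta)/\log2$.
\end{corollary}

Here $H(\theta)>0$. By comparison, $(\id,k)$ is admissible only when $\sum2^nk(2^{-n})=\infty$, which already fails for $k(y)=y^{1+\eps}$. Theorem \ref{C} also shows that stability is strictly stronger than existence and uniqueness. We do not obtain an explicit test for the remaining null set of angles, and we do not consider connected sets $K$.

\section{Preliminaries.}

\subsection{Potential theory and the analytic tree.}

We refer to \cite[\S\S2.1--2.2]{PM}. An angle $x$ is \emph{critical} if its ray, followed from $\infty$, hits a critical point of $G$. If this happens at height $t$, the \emph{slit} of $x$ is $\{x\}\times(0,t]$. Only finitely many slits are taller than a given positive number.

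Fix $\infty=t_0>t_1>t_2>\cdots\to0$, including all critical heights. Inserting further heights changes nothing below. An \emph{annulus of depth $j$} is a component of $\{t_{j+1}<y<t_j\}$. It consists of finitely many rectangles $I\times(t_{j+1},t_j)$, glued cyclically along their vertical sides. The arcs $I$ of a given depth partition $\TT$. A \emph{piece} of non-critical height $t$ is a Jordan domain bounded by a component of $\{y=t\}$ and not containing $\infty$. The diameters of the pieces tend to $0$ with $t$.

\begin{lemma}\label{many}
For any open arc $I\subset\TT$, the number of pieces of height $t$ entered by rays with angle in $I$ tends to infinity as $t\to0$.
\end{lemma}

\begin{proof}
The rays of an arc without critical angles would enter a single piece at each height, giving an atom of harmonic measure. So $I$ contains infinitely many critical angles. The rays on the two sides of such an angle enter the same piece above its critical point, and by the maximum principle they enter different pieces below it.
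\end{proof}

\subsection{Virtual conformal structures.}\label{virtual}

\begin{definition}
A virtual conformal structure is a pair $\xi=(d,k)$, where $d:\TT\to\TT$ is continuous, non-decreasing and of degree one, and $k:[0,\infty)\to[0,\infty)$ is continuous, non-decreasing, onto, and vanishes only at $0$.
\end{definition}

In \cite{PM} the map $k$ is a homeomorphism. Convergence of structures means locally uniform convergence, and the quasi-conformal (bi-Lipschitz) pairs are dense. The \emph{mass} $\mu_d(A)$ of an annulus is the total length of the images $d(I)$ of its arcs.

An annulus of depth $j$ is \emph{live} if $\mu_d(A)>0$ and $k(t_j)>k(t_{j+1})$. We replace it by the flat cylinder formed by the rectangles $d(I)\times[k(t_{j+1}),k(t_j)]$, in the same cyclic order. Consider a height $s=k(t_j)$, $j\ge1$. Up to finitely many points, the abscissa identifies $\TT$ with the union of the lower boundaries at height $s$, and also with the union of the upper boundaries at height $s$. We glue by these identifications. Each remaining point is in a cycle of half-disks, which we close by a cone point. After adding $\infty$ we get a connected Riemann surface $S^\xi$, in which the sets $\{y\ge s\}$, $s>0$, are compact.

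If $d$ and $k$ are homeomorphisms, $L$ induces a homeomorphism $q:\Omega\to S^\xi$. If they are bi-Lipschitz, $h_\xi$ is the quasi-conformal map with the Beltrami coefficient of $q$ on $\Omega$ and with coefficient $0$ on $K$, normalized so that $h_\xi\circ q^{-1}$ is an embedding.

\subsection{The class $O_{AD}$.}\label{oad}

A Riemann surface is in $O_{AD}$ if its holomorphic functions with finite Dirichlet integral are constant. For a planar surface, the following are equivalent (\cite{AB}, \cite[IV.2]{AS}): it is in $O_{AD}$; every embedding omits a set of area zero; it has only one embedding. The omitted set is then totally disconnected. By the second property and the Morrey--Ahlfors--Bers theorem, the class is invariant under quasi-conformal homeomorphisms of planar surfaces.

Admissibility means that $\sum_{j\ge1}(k(t_j)-k(t_{j+1}))/\mu_d(A_j)=\infty$ for every nested sequence of annuli $(A_j)$. It implies $S^\xi\in O_{AD}$ by the modular test of Sario and McMullen \cite[Theorem 2.16]{Mc}. Thus Theorem \ref{A} contains the theorem of \cite{PM}, up to normalization.

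We need the following classical obstruction.

\begin{lemma}\label{wedge}
Let $S\ni\infty$ be a domain in $O_{AD}$. If $u,v\in W^{1,2}_{\rm loc}(S)$ have finite Dirichlet integrals and vanish near $\infty$, then $\int_Sdu\wedge dv=0$.
\end{lemma}

\begin{proof}
The complement of $S$ has area zero. The Cauchy transform $T$ of $\bar\partial u$ has its gradient in $L^2(\CC)$. The function $u-T$ is holomorphic on $S$ with finite Dirichlet integral, hence constant. So $u$, and likewise $v$, is a compactly supported element of $W^{1,2}(\CC)$, and Stokes' formula applies.
\end{proof}

\subsection{Typical quadratic dendrites.}

\begin{definition}\label{typ}
An angle $\theta$ is typical if its parameter ray lands at a point $a$ such that, for $P(z)=z^2+a$:

(T1) the limit of $\frac1n\log|(P^n)'(a)|$ exists and is positive;

(T2) the dynamical ray of angle $\theta$, and no other, lands at $a$;

(T3) $P$ is not renormalizable.
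\end{definition}

Examples are $\theta=1/2$ and $\theta=1/6$, where $a=-2$ and $a=i$. Condition (T1) implies the Collet--Eckmann condition, which has the following consequences \cite{GSm,PRS}. All cycles are repelling, and the Julia set $J$ is a dendrite of area zero. The B\"ottcher parametrization $\varphi(x,y)$ of $\CC-J$ is H\"older up to $y=0$, with some exponent $\tau\le1$. For some $r_0>0$, the components of $P^{-n}(D(z,r_0))$ have exponentially small diameter, uniformly in $z\in J$. We put $p(x)=\varphi(x,0)$. Taking differences in (T1) also gives
\begin{equation}\label{slow}
\tfrac1n\log|P^n(0)|\to0 .
\end{equation}

\begin{proposition}
Almost every angle is typical.
\end{proposition}

\begin{proof}
For almost every $\theta$ the parameter ray lands and (T1) holds, with limit $\log2$, by Graczyk and \'Swi\k{a}tek \cite{GSw}. As all cycles are repelling and $J$ is locally connected, $p(\theta)=a$ by \cite[Theorem 1]{Ki}. We may assume that $(2^j\theta)$ is dense in $\TT$. Then the critical orbit is dense in $J$, which gives (T3).

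Suppose $p(\theta')=a$, with $\theta'$ at distance $\ell>0$ from $\theta$. The four halves of these angles land at $0$, and cut $\TT$ into arcs of length at most $(1-\ell)/2$. The angles $2^j\theta$ and $2^j\theta'$ always lie in the same arc, so by induction their distance is at least $\ell$. Letting $2^j\theta\to0$, we find a second ray landing at the fixed point $\beta=p(0)$. This is impossible.
\end{proof}

Fix a typical $\theta$. It is not periodic, because $0$ is not. A point $\omega$ is \emph{precritical of level $n\ge1$} if $P^{n-1}(\omega)=0$. By (T2) exactly two rays land at $\omega$, and $J-\{\omega\}$ has two components. The two angles solve $2^nx=\theta$ and are called the \emph{roots} of $\omega$. Pairs of roots are unlinked. Since $0\in[z,-z]$ and $z\mapsto-z$ exchanges the two sides of $0$, the map $P$ is injective on an arc of $J$ if and only if $0$ is not interior to it.

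\begin{lemma}\label{geom}
There are constants $A\ge2$ and $C$ with the following properties.

(a) Distinct precritical points of level at most $n$ are at distance at least $2^{-An}$, and so are distinct roots of level at most $n$.

(b) $P^n$ has degree at most $Cn$ on each component of $P^{-n}(D(z,r_0))$, $z\in J$.

(c) The arc of $J$ between $z$ and $z'$ has diameter at most $C|z-z'|^{\tau/2}$.
\end{lemma}

\begin{proof}
(a) $P$ is $4$-Lipschitz on $J$. Points of levels $i<i'$ are sent by $P^{i'-1}$ to $P^{i'-i}(0)$ and $0$, and \eqref{slow} applies. Two points of equal level are sent by an iterate to a pair $\pm\omega$ with $\omega\ne0$ precritical, and the first case applies to $\omega$ and $0$. Roots of equal level $n$ are $2^{-n}$ apart. For the other roots use the H\"older property of $p$.

(b) Let $W_j$ be the successive pullbacks. If $0\in W_j\cap W_{j'}$ with $j<j'$, then $|P^{j'-j}(0)|\le\diam W_j$. By \eqref{slow} this forces $j'>2j$ once $j$ is large. So at most $C+\log_2n$ pullbacks contain $0$.

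(c) Let $\ell=|z-z'|$. Each component outside $J$ of the straight segment from $z$ to $z'$ is a crosscut. It cuts off an arc of angles of length at most $C\sqrt\ell$ \cite[Chapter 1]{Po}. Replace each crosscut by the image of this arc under $p$. We get a path in $J$ from $z$ to $z'$ of diameter at most $C\ell^{\tau/2}$.
\end{proof}

An \emph{inverse branch of order $j$} on an arc is a continuous map $\psi$ with $P^j\circ\psi=\id$.

\begin{lemma}\label{branch}
There is an arc $\gamma_0\subset J$ such that every arc $\gamma\subset J$ receives an inverse branch $\gamma_0\to\gamma$.
\end{lemma}

\begin{proof}
The germs of arcs at $\alpha$ are permuted cyclically by $P$. Let $\phi$ be the contracting local inverse of an iterate fixing these germs. If $\gamma_0$ is a short enough initial segment of an arc from $\alpha$, then $\gamma_0$ and $\phi(\gamma_0)$ are nested. Hence the $\phi^i(\gamma_0)$ are arbitrarily short initial segments of $\gamma_0$. By (T3) and Yoccoz's theorem \cite{Hu}, puzzle pieces shrink to points, so $\gamma$ contains a preimage of $\alpha$. A suitable iterate maps a short subarc starting at this point injectively onto an initial segment of $\gamma_0$, which contains some $\phi^i(\gamma_0)$.
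\end{proof}

Take inverse branches into two disjoint subarcs of the interior of $\gamma_0$, and compose them in both orders. This gives inverse branches $\phi_1,\phi_2$ of the same order $l$, with disjoint images interior to $\gamma_0$. As $P^l$ is not injective on $\gamma_0$, the interior of $\gamma_0$ contains a precritical point $\omega_0$. So precritical points are dense in every arc.

Let $N_n(\gamma)$ be the number of precritical points of level at most $n$ on the closed arc $\gamma$, and $M_n=\max_\gamma N_n(\gamma)$. Thus $N_n=N_n([\alpha,-\alpha])$. The points of level at most $n$ cut $\gamma$ into subarcs on which $P^n$ is injective, whence
\begin{equation}\label{laps}
N_{n+m}(\gamma)+1\le(N_n(\gamma)+1)(M_m+1).
\end{equation}
In particular $M_n+1$ is submultiplicative, and $M_{n+1}\le3M_n$ for $n\ge1$.

\begin{lemma}\label{count}
For every arc $\gamma$, $M_n\le C_\gamma N_n(\gamma)$ for large $n$. There is $\mu>1$ such that $M_{n-i}+1\le C\mu^{-i}M_n$ for $n\ge1$ and $0\le i\le n$.
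\end{lemma}

\begin{proof}
The part of $[\alpha,z]$ outside $[\alpha,-\alpha]$ lies in one of the arcs $[\pm\alpha,z]$ that does not have $0$ in its interior. That arc maps injectively onto $[\alpha,P(z)]$. So $N_n([\alpha,z])\le N_n+N_{n-1}([\alpha,P(z)])$. Any arc lies in two arcs issuing from $\alpha$, and therefore $M_n\le2\sum_{i\le n}N_i$.

If $P^j(\omega_0)=0$, then $P^j(\gamma_0)\supset[\alpha,0]$, and by symmetry $N_i\le2N_{i+j}(\gamma_0)$. The branches $\phi_1,\phi_2$ give $N_{n+l}(\gamma_0)\ge2N_n(\gamma_0)$. Summing a geometric series, $M_n\le CN_{n+j}(\gamma_0)$. Both assertions now follow from Lemma \ref{branch} and $M_{n+1}\le3M_n$.
\end{proof}

\section{Rectification of virtual conformal structures.}

\subsection{Introduction.}

The existence theorems of Lehto \cite{Le} and David \cite{Da} produce homeomorphisms, so they cannot describe a collapse. Using the $O_{AD}$ property to identify the limit of collapsing maps is the idea of \cite{PM}, and section \ref{compact} carries it out with no assumption on moduli.

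The converse, in section \ref{flowers}, is a flexibility statement in the spirit of Bishop's theorems on weldings and true trees \cite{Bi1,Bi2} and of approximation by lemniscates \cite{EKS}. Here the combinatorics of the tree is imposed by $K$. The real case of Theorem \ref{B} is a version, in Green coordinates, of the capacity criterion of Ahlfors and Beurling for linear sets \cite{AB}. Two devices that we use appear in the work of Lin and Rohde on the welding of dendrites \cite{LR}: filling the gaps of a finite lamination with disks, and crossing a dendrite along a set of positive capacity.

\subsection{Compactness.}\label{compact}

\begin{proposition}\label{limit}
For every $\xi$ there is a continuous map $q:\Omega\to S^\xi$, equal to $L$ on the live annuli, with the following properties.

(a) If $V$ is a piece of height $t$, then $q(\partial V)$ is a point or lies at height $k(t)$.

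(b) Let $\xi_n\to\xi$, where $d_n,k_n$ are homeomorphisms, and let $g_n$ be an embedding of $S^{\xi_n}$. Then a subsequence of $h_n=g_n\circ q_n$ converges locally uniformly in $\Omega$ to $g\circ q$, where $g$ is an embedding of $S^\xi$, and $g_n\to g$ near $\infty$.
\end{proposition}

\begin{proof}
Take a sequence as in (b). Such sequences exist, since quasi-conformal structures are dense. By the normalization, $(g_n)$ is normal near $\infty$, and $g_n(\{y\le T\})\subset\overline D(0,2e^{2\pi T})$ for large $T$.

\emph{Equicontinuity.} Let $Z\subset\Omega-\{\infty\}$ be compact. There are $R>0$ and $j$ such that the flat balls $B(z,R)\subset S^{\xi_n}$, $z\in q_n(Z)$, stay at bounded height and above $k_n(t_j)$. The number and the angles of the cone points in this region do not depend on $n$. Each point of $B(z,r)$ is joined to $z$ or to a cone point by a straight segment shorter than $r$. So $B(z,r)$ has area at most $Cr^2$ for $r\le R$.

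Consider the function equal to $1$ on $B(z,r)$, to $0$ outside $B(z,R)$, and affine in the logarithm of the distance to $z$ in between. Its Dirichlet integral is $O(1/\log(R/r))$. Transporting it by $g_n$, we see that the continuum $g_n(\overline B(z,r))$ has small capacity in a fixed disk. Hence its diameter tends to $0$ with $r$, uniformly in $n$ and $z$. The maps $q_n$ are equicontinuous on $Z$ for the flat metrics, because $L_n\to L$ on each closed rectangle. So a subsequence of $(h_n)$ converges locally uniformly in $\Omega$ to a map $h$.

\emph{Factorization.} On each closed rectangle, $h$ is constant on the fibers of $L$. It therefore defines a continuous function $g$ on the image rectangle, which in the interior is the locally uniform limit of the $g_n$. Apart from cone points, two points glued in $S^\xi$ come from the ends of a horizontal or vertical path collapsed by $L$. So these functions agree. By Morera's theorem and removal of isolated singularities, $g$ is holomorphic on $S^\xi$, and it is normalized at $\infty$. By Hurwitz's theorem it is injective on the union of the open rectangles. This union is open and dense and $g$ is an open map, so $g$ is an embedding.

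Let $A$ be an annulus of depth $j$ that is not live. If $k(t_j)=k(t_{j+1})$, then $h$ is constant on its vertical segments. If $\mu_d(A)=0$, then $h$ is constant on its equipotentials. In the second case $h$ is constant on $\overline A$, because
\begin{equation}\label{hull}
h_n(V\cap\Omega)\subset\text{convex hull of }h_n(\partial V)
\end{equation}
for every piece $V$. In both cases the values of $h$ on $\overline A$ are copied from its outer boundary, by a rule depending only on $\xi$. By induction on the depth, $h(\Omega)\subset g(S^\xi)$, and $q=g^{-1}\circ h$ is independent of the sequence and satisfies (a).
\end{proof}

\begin{lemma}\label{unif}
Suppose that in Proposition \ref{limit}(b) the $h_n$ are rectifications, $h_n\to g\circ q$ in $\Omega$, and $g$ omits a totally disconnected set. Then $(h_n)$ converges uniformly on the sphere.
\end{lemma}

\begin{proof}
As $t\to0$, the set $g(\{y=k(t)\})$ enters every neighborhood of the omitted set, so the diameters of its components tend to $0$ uniformly. By Proposition \ref{limit}(a), so do the diameters of $g(q(\partial V))$ for the pieces $V$ of height $t$. The sequence converges uniformly on $\{y\ge t\}$, and \eqref{hull} shows that it is uniformly Cauchy.
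\end{proof}

\subsection{Every embedding is a limit.}\label{flowers}

\begin{proposition}\label{flex}
Let $g$ be an embedding of $S^\xi$, and fix $R>e^{2\pi k(t_1)}$. For every $\eps>0$ there is a virtual structure $\xi'$, uniformly within $\eps$ of $\xi$, such that every embedding of $S^{\xi'}$ is within $\eps$ of $g$ on $\{|w|\ge R\}$.
\end{proposition}

\begin{proof}
Choose $t<t_1$ such that $s=k(t)$ is less than $\eps$ and different from all the $k(t_j)$. The set $\{y=s\}\subset S^\xi$ consists of finitely many circles. For each of them, say $C$, the curve $g(C)$ is analytic. A Riemann map $\psi$ from the unit disk onto its inside extends across the boundary. For small $\sigma>0$, the coordinate $\zeta=\psi^{-1}\circ g$ identifies a collar above $C$ with $\{1\le|\zeta|\le1+2\sigma\}$. We take the collars disjoint and below the height $k(t_1)$.

The circle $C$ is a finite union of arcs $d(I)$. For large $N$, subdivide them so that each circle is cut into $N$ arcs of $\zeta$-length $(1+o(1))2\pi/N$. Taken over all circles, these arcs $B_i$ partition $\TT$.

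\emph{The new structure.} By Lemma \ref{many} there are a non-critical height $t'<t$, distinct pieces $V_i$ of height $t'$, and closed arcs $E_i\subset d^{-1}(\operatorname{int}B_i)$ whose rays all enter $V_i$. Choose $t''<t'$ so that $[t'',t']$ contains no critical height.

Let $d'$ map each $E_i$ affinely onto $B_i$, and be constant between these arcs. Let $k'=k$ on $[t,\infty)$, $k'=s$ on $[t',t]$, $k'(t'')=s/2$, and let $k'$ be affine on $[0,t'']$ and $[t'',t']$. Then $\xi'=(d',k')$ is within $\eps$ of $\xi$ for large $N$.

The maps $d'$ and $d$ agree at the endpoints of the arcs $I$. So $S^{\xi'}$ coincides with $S^\xi$ above the height $s$. Between the heights $s/2$ and $s$ it consists of one cylinder under each $B_i$, namely $B_i\times[s/2,s]$ with its vertical sides identified. The $N$ division points of each circle become a single cone point. Discard the part below $s/2$, prolong these cylinders to infinite length, and close each with a point. This gives a compact surface $X_N$, with a disk, or \emph{cap}, attached to each $B_i$.

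\emph{A model for $X_N$.} We construct a $(1+o(1))$-quasi-conformal homeomorphism $\Phi_N:X_N\to\overline\CC$ equal to $g$ above the collars. Fix a circle $C$. There is a map $\Lambda_N(re^{i\phi})=re^{i\lambda_N(\phi)}$, with $\lambda_N$ piecewise affine, $\lambda_N\to\id$ and $\lambda_N'\to1$ uniformly, which sends the division points to the $N$-th roots of $-1$. The function
$$f_N(\zeta)=\zeta(1+\zeta^{-N})^{1/N}$$
maps $\{|\zeta|>1\}$ conformally onto $\{|z^N-1|>1\}$. It sends the roots of $-1$ to $0$, and the arcs between them to the boundaries of the $N$ petals of $\{|z^N-1|<1\}$.

On each petal, $z^N-1$ is a conformal map onto the unit disk, with boundary value $\zeta^N$. Flat length has a continuous positive density with respect to $\zeta$-length on $C$, and $B_i$ is short. So the boundary correspondence that $f_N\circ\Lambda_N$ induces between a cap and its petal has derivative $1+o(1)$ in the disk coordinates. We extend it radially to the cap.

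On $\{1+\sigma\le|\zeta|\le1+2\sigma\}$, the map $f_N\circ\Lambda_N-\id$ tends to $0$ in Lipschitz norm. With a cutoff function we interpolate there between $f_N\circ\Lambda_N$ and the identity. Composing with $\psi$ gives $\Phi_N$ on the collar and its caps.

\emph{Conclusion.} Let $g_N$ be any embedding of $S^{\xi'}$. In the disk coordinate $v$ of a cap, it is univalent on $\{e^{-M}<|v|<1\}$, where $M=\pi s/|B_i|\to\infty$. Put the origin of the image plane in the inner complementary component, and rescale source and image at a point of $\{|v|=e^{-M/2}\}$. Every limit is a univalent self-map of $\CC^*$ preserving the ends, hence is linear. So we can interpolate with an affine map near this circle, and continue by that affine map inside, with dilatation $1+o(1)$.

Thus $g_N|_{\{y\ge s\}}$ extends to a $(1+o(1))$-quasi-conformal homeomorphism $\Psi_N:X_N\to\overline\CC$. The maps $\Psi_N\circ\Phi_N^{-1}$ have dilatation tending to $1$, and have the form $z+O(1/z)$ on a fixed neighborhood of $\infty$ where they are conformal. They converge to the identity. Hence $g_N\to g$ uniformly on $\{|w|\ge R\}$.
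\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Proposition \ref{limit} every limit has the form $g\circ q$. Conversely, given $g$, take $\xi'$ from Proposition \ref{flex} with $\eps=1/n$. Proposition \ref{limit}, applied to $\xi'$, gives a quasi-conformal $\xi_n$ as close to $\xi'$ as we wish, whose embedding is within $2/n$ of $g$ on $\{|w|\ge R\}$. Then $\xi_n\to\xi$. Every limit embedding equals $g$ near $\infty$, hence everywhere. This proves (a).

If $S^\xi\in O_{AD}$, it has a single embedding, and this embedding omits a totally disconnected set. Proposition \ref{limit} and Lemma \ref{unif} then give stability and the other claims of (b). If $S^\xi\notin O_{AD}$, it has two embeddings. Interlacing the two sequences given by (a) shows that $\xi$ is not stable.
\end{proof}

\begin{corollary}\label{td}
The map $g\circ q$ extends to a rectification if and only if $g$ omits a totally disconnected set.
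\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{A}(a) and Lemma \ref{unif}. Conversely, if $k(t)$ differs from all the $k(t_j)$, the omitted set is covered by disjoint Jordan domains bounded by curves $g(q(\partial V))$, with $V$ of height $t$. If $g\circ q$ is uniformly continuous, their diameters tend to $0$ with $t$.
\end{proof}

\subsection{The capacity test.}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that the ratio of the capacity to $r$ tends to $0$ along a sequence of disks. Rescale each of them to the unit disk. There are functions $\chi\to0$ in $W^{1,2}$, equal to $1$ near the part of $L(\Sigma)$ in the disk. Fix a smooth function $\phi$ supported in the unit disk and not identically zero on $\{y=0\}$, and put $u=(1-\chi)\phi$. The functions $u$ and $xu$ vanish near $L(\Sigma)$, so they define functions on $S^\xi$. We have
$$\int_{y>0}du\wedge d(xu)\longrightarrow\int_{y>0}d\phi\wedge d(x\phi)=\pm\frac12\int\phi(x,0)^2\,dx\neq0 .$$
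By Lemma \ref{wedge}, $S^\xi\notin O_{AD}$.

Now let $K$ be real and $d$ symmetric, and assume \eqref{W}. Each cylinder of $S^\xi$ consists of one symmetric rectangle or of two mirror rectangles. So $\iota(x,y)=(-x,y)$ is an anticonformal involution of $S^\xi$ that fixes the glued sides of all slits. A holomorphic function of finite Dirichlet integral is a linear combination of two such functions satisfying $f\circ\iota=\bar f$.

For such an $f$, the harmonic function $v=\operatorname{Im}f$ vanishes on both sides of $L(\Sigma)$. It is therefore a continuous function of finite Dirichlet integral on the uncut half-cylinder. Extend it evenly across $y=0$. Maz'ya's inequality \cite{Ma} states that $\int_{2D}v^2\le C(\kappa)r^2\int_{2D}|\nabla v|^2$ if $v$ vanishes on a subset of $D$ of capacity at least $\kappa r$. Summing over disks,
$$\int_{0<y<r}v^2\le Cr^2\int_{0<y<2r}|\nabla v|^2 .$$
Let $\chi(y)$ vanish near $0$ and equal $1$ for $y\ge r$, with $0\le\chi'\le2/r$. Then $\chi v$ has compact support in $S^\xi$, so $\int\nabla v\cdot\nabla(\chi v)=0$. By the Schwarz inequality,
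$$\int\chi|\nabla v|^2\le C\int_{0<y<2r}|\nabla v|^2\longrightarrow0 .$$
Thus $f$ is constant and $S^\xi\in O_{AD}$.
\end{proof}

\subsection{Rectification for quadratic Julia sets.}

Let $K$ be as in Theorem \ref{C}, and let $y_c$ be the height of $c$. The critical angles of $K$ are the solutions of $2^mx=\theta$, $m\ge1$, and their slits have height $2^{-m}y_c$. Two solutions $x,x'$ hit the same critical point exactly when $2^jx$ and $2^jx'$ are on the same side of the diameter $\{\theta/2,(\theta+1)/2\}$ for $0\le j\le m-2$. The same rule describes the pairs of roots of $P$.

So the quotient surface of $(\id,k)$ depends only on the sequence $\bs=(s_m)$, $s_m=k(2^{-m}y_c)$. We call it $S=S(\bs)$. It is the half-cylinder, cut up to height $s_m$ above each root of level $m$, with the right side of each slit glued to the left side of its partner. By Lemma \ref{count}, monotonicity, and $M_{m+1}\le3M_m$, condition \eqref{series} is equivalent to
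\begin{equation}\label{div}
\sum_m\frac{M_m}{\log(1/s_m)}=\infty .
\end{equation}

The projection $p(x,y)=p(x)$ is continuous from $S-\{\infty\}$ to $J$. Let $\bs^{(n)}=(2^ns_{n+m})_{m\ge1}$. The map
$$F_n(x,y)=(2^nx,2^ny)$$
is a holomorphic branched covering $S(\bs)\to S(\bs^{(n)})$ of degree $2^n$, and $p\circ F_n=P^n\circ p$.

\subsubsection{Walls.}

For every $r>0$ there are finitely many arcs of $J$, meeting only at endpoints, such that every connected subset of $J$ of diameter at least $r$ contains one of them. Indeed, take a finite subtree whose complementary components have diameter less than $r/8$, and divide it into edges of diameter less than $r/8$.

Fix such arcs $\gamma_1,\dots,\gamma_\nu$ for $r=r_0/2$, and two disjoint closed subarcs $\gamma_i',\gamma_i''$ in the interior of each $\gamma_i$. Fix $\eps>0$ such that the sets $p^{-1}(\gamma_i')$, $p^{-1}(\gamma_i'')$ and the set of angles of all the endpoints of the $\gamma_i$ are at mutual distances greater than $10\eps$ in $\TT$. Assume for now that $s_m\le\eta2^{-m}$ for all $m$, with $\eta<\eps/8$.

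A precritical point $\omega\in\gamma_i'$ of level $m$ is \emph{free} if its roots $x^\pm$ are at distance greater than $2s_j$ from every root of level $j$, for all $j<m$. Put $s=s_m$ and $r=s^A$. For $1<u<2$, the \emph{wall} $\Gamma(\omega,u)$ consists of the points
$$(x^-+v,y),\quad(x^+-v,y),\qquad v=u(y-s+r)-r\ge0,\quad y\le\eps .$$
These two segments start at glued points of the slits of $\omega$, at a height in $(s-r/2,s)$. So they form an arc in $S$.

A wall meets no other slit. For slits taller than $s$, this follows from freeness and $v\le2y$. A slit with height in $[s/2,s]$ has a level $j$ with $2^{-j}\ge4s$. By Lemma \ref{geom}(a) it is at distance at least $(4s)^A>r$ from $x^\pm$, whereas $v\le r$ for $y\le s$.

Since pairs of roots are unlinked, the region between the two segments is open and closed in $\{y\le\eps\}-\Gamma(\omega,u)$. It contains all the points above one endpoint of $\gamma_i$, and none above the other. Hence
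\begin{equation}\label{sep}
Q\subset\{y\le\eps\}-\Gamma(\omega,u)\ \text{ connected}\quad\Longrightarrow\quad p(Q)\not\supset\gamma_i .
\end{equation}

We divide the wall at the height $y_\omega=\max(2s_m,2^{-Am}/4)$ into an \emph{upper part} and a \emph{lower part}. Walls on $\gamma_i''$ are defined in the same way. We consider two regimes:

\smallskip
(H1) $s_m\le\eta2^{-Bm}$ for all $m$.

(H2) $s_m\le\eta2^{-m}$ for all $m$, and $\liminf\frac1m\log(1/s_m)<\infty$.

\begin{lemma}\label{wall}
There are constants $\delta,\eta,C>0$ and $B\ge A$, independent of $\bs$, with the following property. Let $\gamma$ be one of the arcs $\gamma_i',\gamma_i''$. Let $\rho\ge0$ be a non-zero square integrable Borel function on $\{y<\eps\}$, and put $\|\rho\|_\delta^2=\int\rho^2y^\delta\,dx\,dy$.

(a) Under (H1), there are walls on $\gamma$ of arbitrarily high level whose upper part has $\rho$-length at most $C\|\rho\|_\delta$.

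(b) Under (H1) and \eqref{div}, or under (H2), there is a wall on $\gamma$ of $\rho$-length at most $C\|\rho\|_\delta$.

The walls can be chosen to avoid any given finite set.
\end{lemma}

\begin{proof}
We first construct sets $\cL_m\subset\gamma$ of free points of level at most $m$ with the following property.

\smallskip
(F) The proportion of points of $\cL_m$ having a root in a given arc of length $\ell\ge2^{-Am}$ is at most $C\ell^{2\delta}$.
\smallskip

We take $\delta$ small enough for both constructions.

\emph{Regime (H1).} By Lemma \ref{count} there is $m_0$ such that, for large $m$, the arc $\gamma$ contains at least $M_m/C$ points with level in $(m-m_0,m]$. We use only multiples $m$ of $m_0$. The image under $p$ of an arc of length $\ell$ meets $\gamma$ in a subarc of diameter at most $C\ell^\tau$. For small $\ell$, let $i\le m$ be maximal with $2^{-Ai}>C\ell^\tau$. The subarc has at most one point of level at most $i$. By \eqref{laps} it has at most $2(M_{m-i}+1)\le C\mu^{-i}M_m$ points of level at most $m$. This gives (F).

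If one of these points is not free, it has a root within $2s_j$ of one of the $2^j$ roots of some lower level $j$. Then $2s_j\ge2^{-Am}$, and (F) applies. The proportion of such points is thus at most $C\sum_j2^j(4s_j)^{2\delta}$. This is less than $1/2$ if $B=\max(A,1/\delta)$ and $\eta$ is small. Let $\cL_m$ consist of the remaining points. It satisfies (F), and $\#\cL_m\ge M_m/C$.

\emph{Regime (H2).} Let $\psi:\gamma_0\to\gamma$ be an inverse branch. Let $\cL_m$ consist of the $2^i$ points $\psi\phi_{a_1}\cdots\phi_{a_i}(\omega_0)$, $a_j\in\{1,2\}$. They have a common level $m=li+\text{const}$. Two points whose words first differ at place $j$ are at distance at least $4^{-lj}/C$, which gives (F).

The set $X=\phi_1(\gamma_0)\cup\phi_2(\gamma_0)\cup\{\omega_0\}$ is compact and interior to $\gamma_0$. Until they reach $\omega_0$, the orbits of our points stay in the finitely many compact sets $P^j(\phi(X))$, where $\phi\in\{\psi,\phi_1,\phi_2\}$ and $j$ is less than the order of $\phi$. Each of these sets is interior to an arc on which $P$ is injective, so it avoids $0$. Hence the orbits keep a fixed distance from $0$ until they hit it. By uniform continuity of $p$, the roots of our points are at distance at least $2^{-j}/C$ from the roots of level $j<m$. So the points are free if $\eta$ is small.

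\emph{Averaging.} The mean over $u$ of the $\rho$-length of $\Gamma(\omega,u)$ is $\int\rho\,\sigma_\omega$, where $\sigma_\omega$ is supported in the region swept by the walls and $\sigma_\omega\le C/(y-s+r)$. In that region $y-s+r\ge r/2$, and the width at height $y$ is at most $2(y-s+r)$. So $\int\sigma_\omega^2\le C\log(1/s)$. Above $y_\omega$ we have $\sigma_\omega\le C/y$.

Choose $m$ with probability $w_m$, and then $\omega$ uniformly in $\cL_m$. Let $\sigma^+$ and $\sigma^-$ be the means of the upper and lower parts of $\sigma_\omega$. By (F), $\sigma^+\le Cy^{2\delta-1}$. Also $\int\sigma^+dx\le C$ at each height. Therefore $\int(\sigma^+)^2y^{-\delta}\le C$, and
$$\int\rho\,\sigma^+\le C\|\rho\|_\delta$$
for any choice of weights. This proves (a).

The lower regions of different points $\omega$ are disjoint. Indeed, a common point would give two roots at distance less than $4y_\omega$, where $\omega$ has the higher level $m$. Under (H1), $4y_\omega=2^{-Am}$, contrary to Lemma \ref{geom}(a). Under (H2) we use a single level $m$, and $4y_\omega\le2^{-m}$. Consequently
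$$\int(\sigma^-)^2\le C\sum_mw_m^2\,\frac{\log(1/s_m)}{\#\cL_m}.$$
This can be made arbitrarily small. Under (H2) a single suitable $m$ suffices, since $\#\cL_m$ grows exponentially and $(s_m)$ is monotone. Under (H1) take $w_m$ proportional to $\#\cL_m/\log(1/s_m)$ on a long finite range. The series \eqref{div} still diverges along the multiples of $m_0$, because each term is at most three times the preceding one. So we can arrange $\int\rho\,\sigma^-\le\|\rho\|_\delta$, which proves (b).

The walls through a given point have probability zero, whence the last assertion.
\end{proof}

\subsubsection{A length--area inequality.}

Let $g$ be an embedding of $S=S(\bs)$, and put
$$e_n(g)=\int_{y<2^{-n}\eps}|g'|^2(2^ny)^\delta\,dx\,dy .$$
Summing a geometric series under the integral gives
\begin{equation}\label{sum}
\sum_ne_n(g)\le C\operatorname{area}g(\{y<\eps\})<\infty,\qquad\text{so}\quad\liminf_n\,n\,e_n(g)=0 .
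\end{equation}

Suppose that $\bs^{(n)}$ satisfies the hypotheses of Lemma \ref{wall}(b). On $S(\bs^{(n)})$ define
$$\rho(z)^2=4^{-n}\sum_{F_n(z')=z}|g'(z')|^2,$$
so that $\|\rho\|_\delta^2=e_n(g)$. Choose a circle $\{y=y_0\}$, with $\eps/2<y_0<\eps$, and one wall on each $\gamma_i'$, all of $\rho$-length at most $C\|\rho\|_\delta$ and avoiding the critical values of $F_n$. Let $Y$ be the union of the circle and the parts of the walls below it. We call \emph{cells} the components of $\{y<2^{-n}y_0\}-F_n^{-1}(Y)$ in $S$.

\begin{lemma}\label{cells}
We have $\sum_Q\length(g(\partial Q))^2\le Cn\,e_n(g)$, where $Q$ runs over the cells, and $C$ does not depend on $\bs$, $n$ or $g$.
\end{lemma}

\begin{proof}
By \eqref{sep}, the set $p(F_n(Q))$ contains no $\gamma_i$, so its diameter is less than $r_0/2$. Hence the connected set $p(\overline Q)$ lies in one of the components of Lemma \ref{geom}(b). It follows that almost every $z\in Y$ has at most $Cn$ preimages in $\partial Q$.

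Let $\rho_Q(z)^2$ be the part of the sum $\rho(z)^2$ coming from these preimages. By the Schwarz inequality, $\length g(\partial Q)\le\sqrt{Cn}\int_Y\rho_Q$. Since $\sum_Q\rho_Q^2\le2\rho^2$ almost everywhere on $Y$, Minkowski's inequality gives
$$\sum_Q\Big(\int_Y\rho_Q\Big)^2\le2\Big(\int_Y\rho\Big)^2\le Ce_n(g).\qedhere$$
\end{proof}

Let $K'$ be the set omitted by $g$. The unbounded complementary component of the finite graph $g(F_n^{-1}(Y))$ is $g(\{y>2^{-n}y_0\})$. If $O$ is a bounded component, then $O\cap K'$ is a compact set that does not separate the plane, so $O-K'$ is connected. Thus $O-K'=g(Q)$ for a cell $Q$, and
\begin{equation}\label{diam}
\diam O\le\length g(\partial Q).
\end{equation}

\subsubsection{Divergence implies stability.}

If $2^ms_m$ does not tend to $0$, then $\sum2^m(s_m-s_{m+1})=\infty$. The structure is then admissible, hence stable.

Otherwise, for all large $n$, the sequence $\bs^{(n)}$ satisfies (H1) if $\frac1m\log(1/s_m)\to\infty$, and (H2) if not. It inherits \eqref{div} from $\bs$. By Lemma \ref{cells} and \eqref{diam}, any embedding $g$ omits a set of area at most $Cn\,e_n(g)$ for all large $n$. By \eqref{sum} this area is zero. So $S\in O_{AD}$, and Theorem \ref{A} gives stability and a unique rectification.

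\subsubsection{Convergence implies instability.}

Assume from now on that the series \eqref{div} converges. Then $\log(1/s_m)\ge\mu^m$ for large $m$.

The map $(x,y)\mapsto(x,\lambda y)$ is quasi-conformal from $S(\bs)$ to $S(\lambda\bs)$. So it suffices to show that $S(\lambda\bs)\notin O_{AD}$ for small $\lambda>0$. The images under $\varphi$ of the two slits of a point $\omega$ of level $n$ lie in the open disk $D_\omega=D(\omega,r_n)$, where $r_n=C(\lambda s_n)^\tau$. We shall contradict Lemma \ref{wedge} with functions that are constant on all these disks and jump across the arc $[\beta,-\beta]$.

Any given inequality of the form $r_n\le C^{-n}$ holds for all $n$ once $\lambda$ is small. In particular, with $R_n=\sqrt{r_n}$,
$$\sum_{m\ge n}2^mr_m\le R_n,\qquad4\sqrt{R_n}<2^{-An}.$$

\emph{Cutoff functions.} For $\omega$ of level $n$, let $\Delta_\omega(z)$ be the infimum, over paths from $\omega$ to $z$, of the length spent outside the disks of level at least $n$. This function is $1$-Lipschitz and constant on each of these disks, and
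$$|z-\omega|-R_n\le\Delta_\omega(z)\le|z-\omega| .$$
Let $\chi_\omega=1$ where $\Delta_\omega\le2R_n$, let $\chi_\omega=0$ where $\Delta_\omega\ge\sqrt{R_n}$, and let $\chi_\omega$ be affine in $\log\Delta_\omega$ in between. It is supported in $D(\omega,2\sqrt{R_n})$, and its Dirichlet integral is at most $C/\log(1/r_n)$.

Call $\omega$ \emph{primary} if $|\omega-\omega'|>2r_{n'}$ for every $\omega'$ of level $n'<n$. Since also $|\omega-\omega'|>4\sqrt{R_n}$, the support of $\chi_\omega$ then misses $D_{\omega'}$. So for primary $\omega$, the function $\chi_\omega$ is constant on every disk.

From a point that is not primary, pass to an $\omega'$ violating the condition, and repeat. We end at a primary point $\omega^*$, of some level $n$, at distance at most $2\sum_{m\ge n}r_m\le R_n$ from the initial point. The function $\chi_{\omega^*}$ equals $1$ on the initial disk.

Let $\chi$ be the supremum of the $\chi_\omega$, over all $n$ and all primary $\omega$ of level $n$ within $R_n$ of $[\beta,-\beta]$. Then $\chi$ is constant on every disk, and equals $1$ on the disks centered on $[\beta,-\beta]$.

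\emph{The energy of $\chi$.} Cut $[\beta,-\beta]$ into at most $M_n+1$ subarcs on which $P^{n-1}$ is injective. Suppose that $\omega,\omega'$, both of level $n$, are within $R_n$ of points $z,z'$ of the same subarc. By Lemma \ref{geom}(c), $P^{n-1}$ maps $[\omega,z]$ and $[\omega',z']$ to continua through $0$ contained in $D=D(0,C4^nR_n^{\tau/2})$. Their union contains the arc $P^{n-1}([z,z'])$. So $\omega$ and $\omega'$ lie in the same component of $P^{-(n-1)}(D)$. By \eqref{slow}, $D$ contains no critical value of $P^{n-1}$ when $\lambda$ is small. Hence $\omega=\omega'$. It follows that
$$\int|\nabla\chi|^2\le C\sum_n\frac{M_n}{\log(1/r_n)} .$$
By dominated convergence, $\chi\to0$ in $W^{1,2}$ as $\lambda\to0$.

\emph{The obstruction.} The arc $[\beta,-\beta]$ and the rays of angles $0$ and $1/2$ cut the plane into two domains. Let $U$ be one of them. Its indicator function is not almost everywhere constant near $0$. So there are smooth functions $u,v$, supported in a small disk around $0$ away from the two rays, with $\int_Udu\wedge dv\ne0$. (Take $v$ equal to a suitable coordinate on the support of $u$.)

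Let $\Pi(X+iY)=a_1(X)+ia_2(Y)$, where $a_1,a_2$ vanish at $0$, and their derivatives are the indicator functions of the complements of the two coordinate projections of $\bigcup D_\omega$. The map $\Pi$ is $1$-Lipschitz and constant on each disk. As $\lambda\to0$ it tends to the identity, uniformly and in $W^{1,2}_{\rm loc}$. Put
$$u_\lambda=(1-\chi)\,u\circ\Pi,\qquad v_\lambda=(1-\chi)\,v\circ\Pi$$
on $U$, and extend both by $0$ outside $U$.

Near the two slits of any $\omega$, each of $u_\lambda\circ\varphi$ and $v_\lambda\circ\varphi$ takes a single constant value. Indeed, if $\omega\in[\beta,-\beta]$ that value is $0$, and otherwise both slits are on the same side of $\partial U$. So these are functions of finite Dirichlet integral on $S(\lambda\bs)$. As $J$ has area zero, their pairing is $\pm\int_Udu_\lambda\wedge dv_\lambda$, which tends to $\pm\int_Udu\wedge dv\ne0$. By Lemma \ref{wedge} and Theorem \ref{A}, the structure is not stable.

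\subsubsection{Existence and uniqueness in the unstable case.}

We still assume that the series converges, so $s_m\le2^{-Bm}$ for large $m$. By Corollary \ref{td}, we must show that exactly one embedding of $S$ omits a totally disconnected set.

\emph{Existence.} Let $\bs_i$ be the sequence $m\mapsto\max(s_m,\min(s_i,2^{-Bm}))$. It satisfies \eqref{div}, and $\bs_i^{(n)}$ satisfies (H1) for $n\ge n_0$, where $n_0$ is independent of $i$. The surfaces $S(\bs_i)$ and $S$ coincide above the height $s_i$. So a subsequence of the embeddings $g_i$ of $S(\bs_i)$ converges to an embedding $g$ of $S$. Fix a large $N$. The bound \eqref{sum} is uniform in $i$, so for each $i$ some $n\in[n_0,N]$ has $n\,e_n(g_i)\le C/\log N$.

Let $Z\subset S$ be a horizontal circle at a small height $y\notin\{s_m\}$. It lies on one side of every pair of slits taller than $y$. So $p(Z)$ contains no arc having the corresponding precritical point in its interior. Precritical points are dense in every arc, and the remark opening the construction of the walls shows that $\diam p(Z)\to0$ uniformly as $y\to0$.

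A point of a wall at height $y$ is within $2y$ of one of its roots. Hence, if $y$ is small in terms of $N$, the set $F_n(Z)$ cannot meet both a wall on $\bigcup_j\gamma_j'$ and a wall on $\bigcup_j\gamma_j''$, for any $n\le N$. So for large $i$, the circle $Z$ lies in a cell of $S(\bs_i)$ for one of the two systems of walls. By Lemma \ref{cells} and \eqref{diam},
$$\diam g_i(Z)\le C/\sqrt{\log N}.$$
The same bound holds for $g$. The curves $g(Z)$ of a given height bound disjoint domains covering the omitted set, so this set is totally disconnected.

\emph{Uniqueness.} Let $g_1,g_2$ be two such embeddings. Then $f=g_2\circ g_1^{-1}$ extends to a homeomorphism of the sphere. Fix $j\ge0$ and a large $n$. Construct the cells with $|g_1'|^2+|g_2'|^2$ in place of $|g'|^2$, using walls of very high level from Lemma \ref{wall}(a). Let $\ell_Q$ be the sum of the lengths of the images, under $g_1$ and $g_2$, of $\partial Q$ without the lifts of the lower parts. The proof of Lemma \ref{cells} gives
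$$\sum_Q\ell_Q^2\le Cn\,(e_n(g_1)+e_n(g_2)).$$

The lower parts lift to $\nu2^n$ arcs, whose heights tend to $0$ as the levels of the walls grow. Their images under $g_1$ then have diameters tending to $0$, because the omitted set is totally disconnected. Replace each such image by the straight segment with the same endpoints. Every lifted wall occurs twice in $\sum\partial Q$, with opposite orientations. So, by Cauchy's theorem in the unbounded component, the integrals of $f(z)z^j\,dz$ over the modified cycles $g_1(\partial Q)$ add up to its integral over a large circle.

Each modified cycle is a union of closed curves of total length at most $\ell_Q+o(1)$. On each of these curves the oscillation of $f(z)z^j$ is at most $C_j\ell_Q+o(1)$, by uniform continuity of $f$. For fixed $n$ the number of curves is bounded. Letting the levels tend to infinity, we get
$$\Big|\oint f(z)z^j\,dz\Big|\le C_j\,n\,(e_n(g_1)+e_n(g_2)).$$
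The series $\sum_n(e_n(g_1)+e_n(g_2))$ converges by \eqref{sum}, so the left side is zero. Thus all the negative Laurent coefficients of $f(z)=z+O(1/z)$ vanish, and $g_1=g_2$. This completes the proof of Theorem \ref{C}. \qed

\begin{proof}[Proof of Corollary \ref{D}]
By Lemma \ref{count}, the series \eqref{series} behaves like $\sum M_n2^{-bn}$. Since $M_n+1$ is submultiplicative, $\frac1n\log(M_n+1)$ converges to its infimum, which is $H(\theta)\ge\log\mu$. So the series converges if $b\log2>H(\theta)$. Otherwise $M_n+1\ge2^{bn}$ for all $n$, and it diverges.
\end{proof}

\end{document}
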